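\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{model}{Model}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A drift proof of the instability of local learning algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Ayesta, Foss, Jonckheere and Puricelli that local
learning algorithms, online Q-learning among them, can be transient on a pair
of queues which a fixed policy would stabilize. Their proof builds two nested
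families of regeneration times. We replace it by a one-step drift inequality,
for the state penalized by its distance from a running maximum, and one
exponential supermartingale. The theorem is recovered in full, with the same
range of parameters. The argument uses only the behavior of the agent at first
visits. It therefore also covers nonlocal costs and decreasing step sizes, for
which instability had been observed in simulations.
\end{abstract}

\section{Introduction}

Q-learning lets an agent control a Markov decision process whose transition
probabilities it does not know. On a finite state space, with enough
exploration and suitable step sizes, it finds an optimal policy
\cite{WD92,Ts94}. Queueing models have infinitely many states, and there the
agent must first keep the system from drifting away. Successful methods in
this setting often rely on extra help, such as a stable initial policy
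\cite{DG22} or a simulator \cite{SXX20}.

Ayesta, Foss, Jonckheere and Puricelli \cite{AFJP} showed what can go wrong
without such help; see also their extended abstract \cite{AFJPshort}. They
introduced Local Learning Processes (LLPs), a class that includes online
Q-learning, and studied them on two queues controlled by a red and a green
action. Their main result, \cite[Theorem~4.1]{AFJP}, concerns the probability
$q$ of choosing red at a state never seen before. If $q$ lies in a certain
interval, every LLP is transient and its discounted cost is of order
$(1-\gamma)^{-1}$, although the green policy is stable.

The proof in \cite{AFJP}, which is the only one we know of, uses renewal
theory in the tradition of \cite{SZ99}. It extends the process to $\Z^2$,
constructs regeneration times, bounds their exponential moments, shows that
the cycles are i.i.d., and deduces a law of large numbers. A second family of
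regeneration times, adapted to a cone, then leads back to the queues and to
the cost.

Our aim is to prove the same theorem without any of these steps. Both actions
push the process in a common direction $l$, so it keeps setting records in
that direction. At a record the state is new, and the agent chooses red with
probability $q$. This observation is due to \cite[Lemma~C.1]{AFJP}, where it
bounds the limiting frequency of the red action, once that limit is known to
exist. We use it one step at a time instead. Let $D_n$ measure how far the
process lags behind its last record. For a suitable vector $\kappa\ge0$,
\[
   \text{(state at time $n$)}\;-\;D_n\,\kappa
\]
has positive drift in both coordinates, whatever the agent has learned. The
indicator of a record appears in the drift of each of the two terms, and it
cancels.

The other ingredients are classical. A walk that behaves differently at first
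visits is an excited random walk \cite{BW03}; adverse drifts at later visits
are studied in \cite{Ho12}, and perturbations at records in \cite{Da99}.
Martingale estimates are combined with a lower bound on the number of visited
sites in \cite{MPRV12}. Turning a drift into an exponential supermartingale is
a standard device \cite{Ha82,FMM95}. So are forcing a finite initial path and
retrying in unexplored territory \cite{Ze06,AFJP}. Our contribution is the
penalized process, which makes these tools sufficient. No result from the
works just cited is used in the proofs.

Section~\ref{sec:setting} recalls the setting. Section~\ref{sec:corner} states
an escape estimate, and Section~\ref{sec:main} states the main theorem.
Section~\ref{sec:example} applies it to the experiments of \cite{AFJP}, and
Section~\ref{sec:conclusion} concludes. Appendices~\ref{app:escape} and
\ref{app:main} contain the whole proof of the main theorem.
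Appendix~\ref{app:as} proves an almost sure complement.

\section{Main setting}\label{sec:setting}

Inequalities between vectors are coordinatewise. We write $e_1,e_2$ for the
standard basis, $\one=(1,1)$, and $|x|=x_1+x_2$ for $x\in\Z_+^2$. A state
$x\in\Z^2_+$ is \emph{interior} if $x\ge\one$.

\subsection{Local Learning Processes}

An agent moves on $\Z_+^2$ with actions $r$ (red) and $g$ (green). Let
$\F_n=\sigma(X_0,A_0,\dots,A_{n-1},X_n)$ be its history. Given $\F_n$, it
takes $A_n=r$ with some probability $\pi_n$, and $A_n=g$ otherwise. Given
$\F_n$ and $A_n$, the next state has law $p(\cdot\mid X_n,A_n)$.

\begin{definition}[\cite{AFJP}]
An \emph{LLP} keeps a table $\beta_n:\Z_+^2\times\{r,g\}\to\R$, whose rows
$\beta_0(x,\cdot)$ are initially all equal. It draws $A_n$ from a law
$\varphi(\cdot\mid\beta_n(X_n,\cdot))$. It then overwrites the single entry
$(X_n,A_n)$ with a function of $\beta_n(X_n,\cdot)$, $\beta_n(X_{n+1},\cdot)$,
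$X_{n+1}-X_n$ and $A_n$. The number $q=\varphi(r\mid\beta_0(x,\cdot))$ is
required to lie in $(0,1)$.
\end{definition}

The row of a state is untouched until that state is visited. Hence every LLP
is a $q$-agent in the following sense, and this is all we shall use about it.

\begin{definition}
A \emph{$q$-agent} is an agent for which $\pi_n=q$ whenever
$X_n\notin\{X_0,\dots,X_{n-1}\}$.
\end{definition}

\begin{definition}[\cite{AFJP}]
The process $(X_n)$ is \emph{irreducible} if each nonempty bounded set $U$ is
hit with positive probability from each $x_0\notin U$. It is \emph{transient}
if, in addition, each bounded $U$ is avoided forever with positive probability
from some $x_0\notin U$.
\end{definition}

\subsection{Model \ref{model1}: two queues}

Call a path \emph{admissible} if each of its steps has positive probability
under at least one action.

\begin{model}[\cite{AFJP}]\label{model1}
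All jumps belong to $\{\pm e_1,\pm e_2\}$. Under action $a$ the jump has law
$\mu_a$ at interior states, $\mu_a'$ on $\{x_1>0=x_2\}$ and $\mu_a''$ on
$\{x_1=0<x_2\}$; from the origin it is $e_1$ or $e_2$. Let $d_a,d_a',d_a''$ be
the means of these three laws, and put $d(t)=t\,d_r+(1-t)\,d_g$. There are
$v\in\R_+^2$, a unit vector $l\in\R^2$ and $0<\alpha_0<\alpha_1\le1$ such that
\begin{align}
 &\langle w,v\rangle<0\quad\text{for } w=d_g,d_g',d_g'', \label{eq:green}\\
 &\varrho:=\min\{\langle d_r,l\rangle,\langle d_g,l\rangle\}>0,
   \label{eq:rho}\\
 &d(t)\ge0\ \text{ for } t\in(\alpha_0,\alpha_1),\qquad
   1-\alpha_1<\varrho-\alpha_0. \label{eq:alpha}
\end{align}
The dynamics are irreducible: an admissible path leads from any state to any
other.
\end{model}

\begin{remark}
Irreducibility of the dynamics is a standing assumption in
\cite[Section~2.1]{AFJP}, where it is stated informally. The form above is the
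weakest possible, since no agent can be irreducible, and hence none can be
transient, without it.
\end{remark}

Note that $\varrho\le1$. The interval for $q$ is the one obtained in
\cite[Appendix~D]{AFJP}:
\begin{equation}\label{eq:window}
   q_0=\frac{\alpha_0}{\varrho},\qquad q_1=1-\frac{1-\alpha_1}{\varrho}.
\end{equation}
By \eqref{eq:alpha}, $0<q_0<q_1\le1$.

\subsection{Online Q-learning and the cost}

Tabular Q-learning with a fixed exploration rule chooses its action from the
row of the current state, and updates only the entry it has just used. If the
rows of its initial table are equal, it is therefore a $q$-agent, whatever its
cost function, discount factor and step sizes.

As in \cite{AFJP}, performance is measured by the discounted growth of the
queues: for $\gamma\in(0,1)$,
\[
   J_\gamma(x)=\E_x\sum_{n\ge0}\gamma^n\bigl(|X_{n+1}|-|X_n|\bigr),
\]
where the subscript $x$ means that $X_0=x$.

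\section{Model \ref{model2}: the walk seen from a corner}\label{sec:corner}

Suppose that the agent stands at the corner of a quadrant of interior states,
none of which it has visited before. Moving that corner to the origin gives
the following model. Let $\nu_t=t\mu_r+(1-t)\mu_g$, a law with mean $d(t)$.

\begin{model}\label{model2}
The process $(Z_n)$ on $\Z^2$ starts at $0$, has jumps in
$\{\pm e_1,\pm e_2\}$, and is adapted to a filtration $(\G_n)$. On the event
$\{Z_n\ge0\}$, the conditional law of $Z_{n+1}-Z_n$ given $\G_n$ is
$\nu_{t_n}$. Here $t_n\in[0,1]$ is $\G_n$-measurable, and $t_n=q$ if
$Z_n\notin\{Z_0,\dots,Z_{n-1}\}$.
\end{model}

The jump law outside the quadrant is arbitrary. The next theorem, proved in
Appendix~\ref{app:escape}, takes the place of all the renewal theory.

\begin{theorem}\label{thm:escape}
Let $\mu_r,\mu_g$ be as in Model~\ref{model1}, and let $q\in(q_0,q_1)$. There
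are $\eps,\delta>0$ and an integer $N$, depending only on $\mu_r,\mu_g,l$ and
$q$, such that every process in Model~\ref{model2} satisfies
\[
   \P\bigl(Z_n\ge\eps\,(n-N)^+\,\one\ \text{ for all } n\ge0\bigr)\ge\delta .
\]
\end{theorem}

\section{Main result for LLPs}\label{sec:main}

\begin{theorem}\label{thm:main}
In Model~\ref{model1}, let $q\in(q_0,q_1)$. Then every $q$-agent, and in
particular every LLP with $\varphi(r\mid\beta_0(x,\cdot))=q$, is transient.
Moreover, for each state $x$ there are $k_x>0$ and an integer $n_x$, the same
for all $q$-agents, such that
\begin{equation}\label{eq:cost}
   \frac{k_x\,\gamma^{n_x}}{1-\gamma}-|x|\;\le\;J_\gamma(x)\;\le\;
   \frac1{1-\gamma}\qquad\text{for all }\gamma\in(0,1).
\end{equation}
\end{theorem}

For $\gamma$ close to $1$, \eqref{eq:cost} gives
$k_x/2\le(1-\gamma)J_\gamma(x)\le1$. This is the two-sided estimate written
$J_\gamma(x)=\Omega(1/(1-\gamma))$ in \cite{AFJP}. Thus
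Theorem~\ref{thm:main} contains \cite[Theorem~4.1]{AFJP}. Since the constants
do not depend on the agent, the agent may itself depend on $\gamma$, as
Q-learning does.

\medskip\noindent\textbf{Main steps of the proof.}
\begin{enumerate}
\item In Model~\ref{model2}, the penalized process $Z_n-D_n\kappa$ has
  positive drift in both coordinates.
\item An exponential supermartingale shows that, once both coordinates are
  large, they grow linearly with probability at least $1/2$. A path made of
  two straight segments makes them large. This gives
  Theorem~\ref{thm:escape}.
\item When the agent first enters the interior, it stands at the corner of an
  unvisited quadrant. Theorem~\ref{thm:escape} then gives both transience and
  \eqref{eq:cost}.
\end{enumerate}

Escape is in fact certain under a mild extra condition, which holds in the
load balancing and server allocation examples of \cite{AFJP}.

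\begin{corollary}\label{cor:as}
In Theorem~\ref{thm:main}, assume also that at every state $x$ each action
increases $|x|$ with positive probability, and both steps $e_1,e_2$ are
admissible. Then, with $\eps$ from Theorem~\ref{thm:escape}, every $q$-agent
started at any $x$ satisfies
\[
   \liminf_{n\to\infty}\frac{X_{n,i}}n\ge\eps\quad\text{a.s. for } i=1,2,
   \qquad
   \liminf_{\gamma\uparrow1}\,(1-\gamma)J_\gamma(x)\ge2\eps .
\]
\end{corollary}

\section{The numerical example}\label{sec:example}

The experiments in \cite[Section~5]{AFJP} concern load balancing. Jobs arrive
at rate $1.5$ and join the first queue with probability $0.45$ under red and
$0.8$ under green. The service rates are $0.1$ and $0.35$ when both queues are
busy, and $10.8$ when only one is. For the jump chain,
\[
   d_r=\frac{(23,19)}{78},\quad d_g=\frac{(44,-2)}{78},\quad
   d_g'=\frac{(-32,1)}{41},\quad d_g''=\frac{(4,-35)}{41}.
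\]
Conditions \eqref{eq:green}--\eqref{eq:alpha} hold with $v=(1,25)$, $l=e_1$,
$\varrho=23/78$, $\alpha_0=2/21$ and $\alpha_1=1$. Hence
$(q_0,q_1)=(52/161,\,1)$.

Q-learning is started there from the zero table, so $q=1/2\in(q_0,q_1)$. Four
variants are simulated, with local or nonlocal cost and with constant or
decreasing step size. Only one is covered by \cite[Theorem~4.1]{AFJP}, but all
four are $q$-agents. By Corollary~\ref{cor:as}, in each of them both queues
grow linearly almost surely, as the simulations suggested.

\section{Conclusion, extensions and future work}\label{sec:conclusion}

The instability of LLPs follows from a single drift inequality, and the update
rule plays no part in it. To be stable in the regime of
Theorem~\ref{thm:main}, an algorithm must change what it does at states it has
never visited.

The proof uses the normalization of $l$ only through
$\max(|l_1|,|l_2|)\le1$. Rescaling $l$ so that this maximum equals $1$ can only
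increase $\varrho$, and so enlarge the interval \eqref{eq:window}. The largest
interval for which the theorem holds remains to be determined. We do not
recover the existence of a limiting velocity \cite[Theorem~3.1]{AFJP}. That is
a separate result, and the main theorem turns out not to need it.

\appendix

\section{Proof of Theorem \ref{thm:escape}}\label{app:escape}

\textbf{Step 1: constants.} Let $b$ be the coordinatewise minimum of $d_r$ and
$d_g$, and let $\kappa=d(q)-b$, so that $0\le\kappa\le2\cdot\one$. We claim
that, for some $\eps>0$,
\begin{equation}\label{eq:eps}
   b+\varrho\kappa\ge2\eps\one .
\end{equation}
The $i$th coordinate of $b+\varrho\kappa=\varrho\,d(q)+(1-\varrho)b$ is
$d_i(t)$, where $t=\varrho q$ or $t=\varrho q+1-\varrho$. Both values lie in
$(\alpha_0,\alpha_1)$ by \eqref{eq:window}. The affine function $d_i$ is
nonnegative on that interval, so either $d_i(t)>0$ or $d_i\equiv0$. In the
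second case, the other coordinate would satisfy $d_j(0)<0\le d_j(t)$, by
\eqref{eq:green} and \eqref{eq:alpha}. Then $d(s)=0$ for some $s\in[0,1]$,
which contradicts \eqref{eq:rho}. This proves \eqref{eq:eps}.

Since $d(q)=b+\kappa\ge b+\varrho\kappa$, we also have
\begin{equation}\label{eq:up}
   1\ge\nu_q(e_i)\ge d_i(q)\ge2\eps,\qquad i=1,2 .
\end{equation}

\medskip\noindent\textbf{Step 2: the drift inequality.} Let
$S_n=\langle Z_n,l\rangle$. For $n\ge1$ put
\[
   M_n=\max_{k<n}S_k,\qquad D_n=1+M_n-S_n,\qquad
   \chi_n=\mathbf I(S_n>M_n).
\]
Each step changes $S_n$ by at most $1$. Hence $D_n\ge0$ and
$0\le M_{n+1}-M_n\le\chi_n$. If $\chi_n=1$, the site $Z_n$ is new. So, on
$\{Z_n\ge0\}$,
\[
   \E(Z_{n+1}-Z_n\mid\G_n)=d(t_n)\ge b+\chi_n\kappa,\qquad
   \E(D_{n+1}-D_n\mid\G_n)\le\chi_n-\varrho ,
\]
where the second inequality uses $\langle d(t_n),l\rangle\ge\varrho$. Let
$N\ge1$ be an integer, to be chosen in Step~4, and set
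\[
   Y_n=Z_n-D_n\kappa-\eps(n-N)\one .
\]
The terms in $\chi_n$ cancel, and \eqref{eq:eps} gives
\begin{equation}\label{eq:drift}
   \E(Y_{n+1}-Y_n\mid\G_n)\ge b+\varrho\kappa-\eps\one\ge\eps\one
   \qquad\text{on }\{Z_n\ge0\}.
\end{equation}
Each coordinate of $Y_n$ changes by at most $1+2\cdot2+1=6$ per step.

\medskip\noindent\textbf{Step 3: the supermartingale.} Let $\theta=\eps/36$.
Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, \eqref{eq:drift} yields, for $i=1,2$,
\[
   \E\bigl(e^{-\theta(Y_{n+1,i}-Y_{n,i})}\mid\G_n\bigr)
   \le1-\theta\eps+36\theta^2=1\qquad\text{on }\{Z_n\ge0\}.
\]
Put $W_n=e^{-\theta Y_{n,1}}+e^{-\theta Y_{n,2}}$ and
$\tau=\inf\{n\ge N:W_n\ge1\}$. For $N\le n<\tau$ we have $Y_n\ge0$, and
therefore
\begin{equation}\label{eq:before}
   Z_n\ge\eps(n-N)\one\ge0 .
\end{equation}
Thus $(W_{n\wedge\tau})_{n\ge N}$ is a nonnegative supermartingale, and
\begin{equation}\label{eq:ville}
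   \P(\tau<\infty\mid\G_N)
   \le\sup_{n\ge N}\E(W_{n\wedge\tau}\mid\G_N)\le W_N .
\end{equation}

\medskip\noindent\textbf{Step 4: the initial path.} Choose an integer $K$ with
$2e^{-\theta(K-2)}\le1/2$. As $d(q)\ge0$ and $\langle d(q),l\rangle>0$, some
coordinate of $l$ is positive; say $l_1>0$. Let $K'=\lceil K/l_1\rceil\ge K$
and $N=K+K'$. Let $B$ be the event that the walk starts with $K$ steps $e_2$
followed by $K'$ steps $e_1$. Every site of this path is new and lies in the
quadrant, so $\P(B)\ge(2\eps)^N$ by \eqref{eq:up}.

On $B$ we have $S_k\le S_K+K$ along the first segment, while along the second
$S_k$ increases to $S_N=S_K+K'l_1\ge S_K+K$. Hence $M_N\le S_N$ and
$D_N\le1$. It follows that $Y_N\ge(K-2)\one$ and $W_N\le1/2$. By
\eqref{eq:ville},
\[
   \P(B\cap\{\tau=\infty\})\ge\tfrac12(2\eps)^N=:\delta .
\]
On this event, $Z_n\ge0$ for $n\le N$, and \eqref{eq:before} holds for all
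$n\ge N$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Call $m$ a \emph{corner time} if $X_m$ is interior and there is no $k<m$ with
$X_k\ge X_m$. Condition on a history up to a corner time $m$, and let
$Z_n=X_{m+n}-X_m$ and $\G_n=\F_{m+n}$. If $Z_n\ge0$, then $X_{m+n}$ is
interior and differs from $X_0,\dots,X_{m-1}$. So $(Z_n)$ belongs to
Model~\ref{model2}. By Theorem~\ref{thm:escape}, on the event that $m$ is a
corner time,
\begin{equation}\label{eq:corner}
   \P\bigl(X_{m+n}\ge X_m+\eps(n-N)^+\one\ \text{ for all } n\ge0
   \bigm|\F_m\bigr)\ge\delta .
\end{equation}

\medskip\noindent\textbf{Transience.} Let
$\bar p(y\mid x)=q\,p(y\mid x,r)+(1-q)\,p(y\mid x,g)$. A $q$-agent started at
$x_0$ follows a self-avoiding path $x_0,\dots,x_m$ with probability
$\prod_{k<m}\bar p(x_{k+1}\mid x_k)$. This is positive if the path is
admissible, because $0<q<1$. Shortest admissible paths are self-avoiding, so
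$(X_n)$ is irreducible.

Given a bounded set $U$, start at an interior state $x_0$ with $|x_0|>|u|$ for
all $u\in U$. Then $0$ is a corner time. By \eqref{eq:corner}, $U$ is never hit
with probability at least $\delta$.

\medskip\noindent\textbf{Cost.} The upper bound holds because
$|X_{n+1}|-|X_n|\le1$. For the lower bound, fix a shortest admissible path from
$x$ to the interior. Let $m\ge0$ be its length, and let $c_x>0$ be the
probability of following it, which is the same for all $q$-agents. If the path
is followed, then $m$ is a corner time, since all earlier states lie on the
axes. With $n_x=m+N$ and $k_x=2\eps\delta c_x$, \eqref{eq:corner} gives
\[
   \E_x|X_n|\ge k_x\,(n-n_x)^+\qquad\text{for all } n\ge0 .
\]
All series below converge absolutely, as $|X_n|\le|x|+n$. Summation by parts
gives
\begin{equation}\label{eq:parts}
   J_\gamma(x)=-|x|+(1-\gamma)\sum_{n\ge1}\gamma^{n-1}\,\E_x|X_n| .
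\end{equation}
Since $\sum_{n\ge1}\gamma^{n-1}(n-n_x)^+=\gamma^{n_x}(1-\gamma)^{-2}$, the
lower bound in \eqref{eq:cost} follows. \qed

\section{Proof of Corollary \ref{cor:as}}\label{app:as}

Model~\ref{model1} has finitely many jump laws. So there is $\eta>0$ such that,
at every state $x$, each action increases $|x|$ with probability at least
$\eta$, and $\bar p(x+e_i\mid x)\ge\eta$ for $i=1,2$. Any block of $R$ steps
consists of increases with conditional probability at least $\eta^R$. Hence
$|X_n|$ is a.s.\ unbounded, and there are infinitely many $m$ with
$|X_m|>\max_{k<m}|X_k|$.

At such a time, the next two steps are $e_1,e_2$ with conditional probability
at least $\eta^2$, since both are taken from new states. In that case $m+2$ is
a corner time. Let $G$ be the event that $\liminf_n X_{n,i}/n\ge\eps$ for
$i=1,2$. By \eqref{eq:corner}, a.s.\ $\P(G\mid\F_m)\ge\eta^2\delta$ for
infinitely many $m$. L\'evy's zero--one law states that
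$\P(G\mid\F_m)\to\mathbf I(G)$ a.s., so $\P(G)=1$.

Fatou's lemma now gives $\liminf_n\E_x|X_n|/n\ge2\eps$. The bound on
$J_\gamma(x)$ follows from \eqref{eq:parts} and
$\sum_{n\ge1}n\gamma^{n-1}=(1-\gamma)^{-2}$. \qed

\end{document}
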